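# Signs and ordering of derangement eigenvalues

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The derangement graph $\Gamma_n$ is the Cayley graph of $S_n$ generated by its $D_n$ derangements. Its eigenvalues $\eta_\lambda$ are indexed by partitions $\lambda\vdash n$. More generally, let $\eta^\alpha_\lambda$ be the value of the integral Jack function $J_\lambda^{(\alpha)}$ at $p_1=0$, $p_2=p_3=\dots=1$. Then $\eta^1_\lambda=\eta_\lambda$, and the numbers $\eta^2_\lambda$ are the eigenvalues of the perfect matching derangement graph (see [L]). We write $\lambda'$ for the conjugate partition and $\trianglelefteq$ for dominance order.

### Previous results

* **Signs.** Ku and Wales [KWa] proved the alternating sign property: $\operatorname{sgn}\eta_\lambda=(-1)^{n-\lambda_1}$ for $n\ge2$. Renteln, and independently Koh, Ku and Wong [KKW], proved it for $\alpha=2$. Lindzey [L] gave a combinatorial formula for $\eta_\lambda^\alpha$ that proves it for all $\alpha>0$. He asked for extensions to Macdonald polynomials and to $GL_n(q)$ [L, §10].
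* **Order.** If $\mu\trianglelefteq\lambda$ **and $\mu_1=\lambda_1$**, then $|\eta^\alpha_\mu|\le|\eta^\alpha_\lambda|$. Ku and Wong [KWo] proved this for $\alpha=1$, settling the Ku–Wales conjecture. Zhang and Dong [ZD] proved it for $\alpha=2$, and Lindzey [L] for all $\alpha\ge0$. For unequal first parts, Zhang and Dong conjectured that $|\eta^2_\mu|<|\eta^2_\lambda|$ whenever $\mu\trianglelefteq\lambda$ and $\lambda_1\ge\mu_1+2\ge4$.
* **Hook bound.** Ku and Wales proved that $|\eta_\mu|\le|\eta_{(a+1,1^{n-a-1})}|$ whenever $\mu_1\le a<n\le2a+1$ [KWa, Theorem 1.3 and Lemma 2.4].

We improve all three.

### New results on signs

Let $P_\lambda$ denote one of the following.

* The monic Macdonald function with $0<q,t<1$. Put $\kappa_r=(1-q^r)/(1-t^r)$.
* The monic Jack function with $\alpha>0$. Put $\kappa_r=\alpha$.

Given nonnegative reals $\gamma,x_1,x_2,\dots,y_1,y_2,\dots$ with finite sum, put
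$$s=\gamma+\sum_i x_i+\kappa_1\sum_i y_i .$$
Define a homomorphism $\theta$ on symmetric functions by
$$\theta(p_r)=1-\gamma\,\delta_{r1}+\sum_i(-x_i)^r-\kappa_r\sum_i y_i^r .$$
The parameters are those of the Thoma–Kerov positive specializations.

**Theorem 1.** Suppose $s\le1$. If $\kappa_1<1$, suppose also that all $y_i=0$. Then, for every $\lambda$,
$$(-1)^{|\lambda|-\lambda_1}\theta(P_\lambda)\ge0 .$$
The inequality is strict if $|\lambda|\ge2$ and either $\gamma>0$ or infinitely many $y_i$ are positive. Neither hypothesis of the theorem can be dropped.

The single point $\gamma=1$, $x=y=0$ gives the sign theorems of Ku–Wales and Lindzey. It also gives their Macdonald analogue for all $0<q,t<1$.

The additional parameters let us treat linear groups. Let $q$ now be a prime power. The irreducible characters $\chi^{\boldsymbol\lambda}$ of $GL_n(q)$ are indexed by assignments of a partition $\boldsymbol\lambda(\varphi)$ to each cuspidal character $\varphi$ of each $GL_{d(\varphi)}(q)$, with $\sum_\varphi d(\varphi)|\boldsymbol\lambda(\varphi)|=n$. We normalize so that the trivial character has $\boldsymbol\lambda(\mathbf 1)=(n)$.

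Define $\varepsilon_e(\nu)=0$ if $\nu$ has nonempty $e$-core. Otherwise let $\varepsilon_e(\nu)$ be the product of $(-1)^{\text{rows}-1}$ over the rim hooks in a decomposition of $\nu$ into $e$-rim hooks. In particular $\varepsilon_1=1$.

**Theorem 2.** Let $A$ be a subgroup of $\mathbb F_q^\times$. Consider the Cayley graph of $GL_n(q)$ whose connection set is the set of matrices with no eigenvalue in $A$. Let $\eta_{\boldsymbol\lambda}$ be its eigenvalue at $\chi^{\boldsymbol\lambda}$, and let $e(\varphi)$ be the order of the central character of $\varphi$ restricted to $A$.

If $A=\mathbb F_q^\times$ and $\boldsymbol\lambda(\mathbf1)=(1)$, then $\eta_{\boldsymbol\lambda}=0$. In every other case,
$$\operatorname{sgn}\eta_{\boldsymbol\lambda}=(-1)^{\,n-\boldsymbol\lambda(\mathbf1)_1}\prod_\varphi\varepsilon_{e(\varphi)}\big(\boldsymbol\lambda(\varphi)'\big).$$

For $A=\{1\}$ this is the derangement graph of $GL_n(q)$ on nonzero vectors, and the product equals $1$. For $A=\mathbb F_q^\times$, the characters trivial on the centre give all signs and zeros in the spectrum of the derangement graph of $PGL_n(q)$ on projective points.

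### New results on magnitudes

**Theorem 3.** Let $\alpha\ge1$, and let $\mu\trianglelefteq\lambda$ be partitions of $n$. Put $a=\mu_1$, and let $k$ be the number of cells of $\lambda$ to the right of column $a$.

1. If $k\ne1$, then $|\eta^\alpha_\mu|\le|\eta^\alpha_\lambda|$. The inequality is strict if $k\ge2$ and $(a,\alpha)\ne(1,1)$.
2. If $k=1$ and $n\le\alpha(a^2-a+1)$, then $|\eta^\alpha_\mu|\le|\eta^\alpha_\lambda|$.
3. For every $a\ge1$ and $n\ge\alpha(a^2+a+1)$, there is such a pair with $k=1$ and $|\eta^\alpha_\mu|>|\eta^\alpha_\lambda|$.

The previously known case is $k=0$. Part 1 with $\alpha=2$ **proves the Zhang–Dong conjecture**. For $\Gamma_n$, dominance alone implies the inequality once $\mu_1\ge\sqrt n+1$. Since $(a+1)^2-(a+1)+1=a^2+a+1$, parts 2 and 3 leave at most one value of $a$ undecided for each $n$ and $\alpha$.

Finally, we find the exact range of the Ku–Wales hook bound.

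**Theorem 4.** For $3\le a<n$, the following are equivalent.

1. $|\eta_\mu|\le|\eta_{(a+1,1^{n-a-1})}|$ for all $\mu\vdash n$ with $\mu_1=a$.
2. $|\eta_\mu|\le|\eta_\lambda|$ for all $\mu,\lambda\vdash n$ with $\mu_1\le a<\lambda_1$.
3. $n\le N(a):=\frac12\big(3a+2+\sqrt{5a^2-4a-20}\,\big)$.

Thus the threshold $a\approx n/2$ of [KWa] improves to $a\approx\frac{3-\sqrt5}{2}\,n$, and this is optimal.

## 2. Proof of Theorem 1

For a cell $u\in\lambda$ with arm $i$ and leg $j$, put
$$b_\lambda(u)=\frac{1-q^it^{j+1}}{1-q^{i+1}t^j}\qquad\text{or}\qquad b_\lambda(u)=\frac{\alpha i+j+1}{\alpha i+j+\alpha},$$
in the two cases respectively. Put $b_\lambda(u)=1$ for $u\notin\lambda$. Both expressions equal $1/\kappa_1$ at $i=j=0$. When $\kappa_1\ge1$, they are nondecreasing in $i$ and in $j$.

Let $\mu^{+i}$ be $\mu$ with a cell added in row $i$. Terms indexed by non-partitions are omitted. We use the following facts from [M, VI.6, VI.7, VI.10].

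* **Pieri rule.** $p_1P_\mu=P_{\mu^{+1}}+\sum_{i\ge2}\pi_{\mu,i}P_{\mu^{+i}}$, with $\pi_{\mu,i}>0$.
* **Branching.** If $\theta(p_r)=\theta'(p_r)+\theta''(p_r)$ for all $r$, then $\theta(P_\lambda)=\sum_\mu\theta''(P_{\lambda/\mu})\,\theta'(P_\mu)$.
* **One variable.** If $\theta''(p_r)=z^r$, then $\theta''(P_{\lambda/\mu})$ vanishes unless $\lambda/\mu$ is a horizontal strip. In that case it is $\psi_{\lambda/\mu}z^{|\lambda/\mu|}$, with $\psi_{\lambda/\mu}>0$ and $\psi_{\lambda/\lambda}=1$. Consequently $\partial P_\lambda/\partial p_1=\sum_{|\lambda/\mu|=1}\psi_{\lambda/\mu}P_\mu$.
* **One dual variable.** If $\theta''(p_r)=-\kappa_ry^r$, then $\theta''(P_{\lambda/\mu})$ vanishes unless $\lambda/\mu$ is a vertical strip. In that case it is $v_{\lambda/\mu}(-y)^{|\lambda/\mu|}$, where $v_{\lambda/\mu}=\prod_u b_\mu(u)/b_\lambda(u)$. The product runs over the cells of $\lambda$ in rows meeting $\lambda/\mu$.

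Write $U_\lambda=(-1)^{|\lambda|-\lambda_1}\theta(P_\lambda)$. Since $\theta(p_1)=1-s$, the Pieri rule becomes
$$U_{\mu^{+1}}=(1-s)U_\mu+\sum_{i\ge2}\pi_{\mu,i}U_{\mu^{+i}}.\tag{1}$$

**Nonnegativity.** We induct on $|\lambda|$ and then on $\lambda_1$, for all admissible parameters at once. We have $U_\emptyset=1$. If $\lambda_1>\lambda_2$, write $\lambda=\mu^{+1}$ and apply (1).

Suppose $\lambda_1=\lambda_2=a\ge1$. By continuity we may assume that only finitely many parameters are nonzero. When all are zero, $\theta$ is evaluation at the single variable $1$, so $U_\lambda=0$. It therefore suffices to show that setting one parameter to zero does not increase $U_\lambda$. Write $U'$ and $s'$ for the resulting values.

*The parameter $\gamma$.* Removing one cell from $\lambda$ does not change its first row. Hence
$$\partial U_\lambda/\partial\gamma=\sum_{|\lambda/\mu|=1}\psi_{\lambda/\mu}U_\mu\ge0.\tag{2}$$

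*A parameter $x=x_i$.* Every horizontal strip $\lambda/\mu$ has $\mu_1=a$. Hence
$$U_\lambda=\sum_\mu\psi_{\lambda/\mu}x^{|\lambda/\mu|}U'_\mu\ge U'_\lambda .$$

*A parameter $y=y_i>0$.* Here $\kappa_1\ge1$. Summing over vertical strips,
$$U_\lambda=\sum_\mu(-1)^{a-\mu_1}v_{\lambda/\mu}\,y^{|\lambda/\mu|}U'_\mu.\tag{3}$$
Only terms with $\mu_1=a-1$ can be negative. Pair each such $\mu$ with $\nu=\mu^{+1}$. This pairing is injective, $\lambda/\nu$ is a vertical strip, and $\nu\ne\lambda$ because $\nu_2<a$. By (1) and induction,
$$U'_\nu\ge(1-s')U'_\mu\ge\kappa_1y\,U'_\mu.\tag{4}$$
The functions $b_\mu$ and $b_\nu$ agree below the first row, so
$$\frac{v_{\lambda/\mu}}{v_{\lambda/\nu}}=\frac1{b_\lambda(1,a)}\prod_{j<a}\frac{b_\mu(1,j)}{b_\lambda(1,j)}\le\kappa_1 .$$
Thus each pair contributes a nonnegative amount to (3), and $U_\lambda\ge U'_\lambda$.

**Strictness.** We use the same induction, for $|\lambda|\ge2$. If $\lambda_1>\lambda_2$, the sum in (1) is nonempty and hence positive. Now let $\lambda_1=\lambda_2$.

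If $\gamma>0$, the derivative (2) is positive throughout $(0,\gamma)$. This uses induction, together with $U_{(1)}=1-s>0$ on that interval. So $U_\lambda>0$.

Suppose infinitely many $y_i$ are positive and $|\lambda|\ge3$. Apply (3), and let $\nu$ be $\lambda$ with the last cell of its last row removed. If $\nu$ is unpaired, its term is positive. If it is paired with $\mu$, then $\mu\ne\emptyset$, so the first inequality in (4) is strict. Either way $U_\lambda>0$.

The remaining shape is $(1,1)$, for which
$$2U_{(1,1)}=1+\sum x_i^2-\kappa_2\sum y_i^2-(1-s)^2.\tag{5}$$
When $\kappa_1\ge1$ we have $\kappa_2\le\kappa_1^2$. As several $y_i$ are positive, (5) exceeds $1-s^2-(1-s)^2\ge0$.

**The hypotheses are needed.** If $s>1$, then $U_{(1)}<0$. If $\kappa_1<1$, then $\kappa_2>\kappa_1^2$, and the single parameter $y_1=1/\kappa_1$ makes (5) negative. ∎

## 3. Proof of Theorem 2

We use Green's character theory [M, Ch. IV], with all partitions transposed relative to [M]. The class functions on the groups $GL_n(q)$, $n\ge0$, form a commutative graded algebra under parabolic induction:
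$$(u\circ v)(g)=\sum_{W:\ gW=W}u(g|_W)\,v(g|_{V/W}).$$
This algebra is a tensor product of rings of symmetric functions, with one alphabet $X_\varphi$ for each cuspidal $\varphi$. In it,
$$\chi^{\boldsymbol\lambda}=\prod_\varphi s_{\boldsymbol\lambda(\varphi)}(X_\varphi).$$
With $Y_\varphi=(q^{-jd(\varphi)})_{j\ge1}$, the $q$-hook formula for degrees reads
$$q^{\binom n2}\frac{\chi^{\boldsymbol\lambda}(1)}{|GL_n(q)|}=\prod_\varphi s_{\boldsymbol\lambda(\varphi)'}(Y_\varphi).$$
If $\omega_\varphi$ is the central character of $\varphi$, then that of $\chi^{\boldsymbol\lambda}$ is $\prod_\varphi\omega_\varphi^{|\boldsymbol\lambda(\varphi)|}$.

We work with formal sums over all $n$. For $B\subseteq\mathbb F_q^\times$, let $I_B$ be the indicator of having no eigenvalue in $B$. Then $I_\emptyset$ is the sum of the trivial characters:
$$I_\emptyset=\prod_{z\in X_{\mathbf1}}(1-z)^{-1}.$$
Let $\delta_{a,m}$ be the indicator of the scalar matrix $a$ in $GL_m(q)$, and put
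$$M_a=\sum_{m\ge0}(-1)^mq^{\binom m2}\delta_{a,m}.$$
For $a\notin B$, the $q$-binomial theorem gives
$$(M_a\circ I_B)(g)=I_B(g)\sum_{W\le\ker(g-a)}(-1)^{\dim W}q^{\binom{\dim W}2}=I_{B\cup\{a\}}(g).$$
Hence $I_A=I_\emptyset\prod_{a\in A}M_a$.

By orthogonality, $\delta_{a,m}=|GL_m(q)|^{-1}\sum_\chi\overline{\chi(a)}\,\chi$. The degree formula and the dual Cauchy identity therefore give
$$M_a=\prod_\varphi\ \prod_{z\in X_\varphi,\ y\in Y_\varphi}\Big(1+(-1)^{d(\varphi)}\,\overline{\omega_\varphi(a)}\,yz\Big).$$
Let $Z_\varphi$ be the multiset $\{\overline{\omega_\varphi(a)}\,y:a\in A,\ y\in Y_\varphi\}$. Expanding $I_A$ by the Cauchy identities, the coefficient of $\chi^{\boldsymbol\lambda}$ is
$$(-1)^{n-|\boldsymbol\lambda(\mathbf1)|}\ \theta(s_{\boldsymbol\lambda(\mathbf1)})\prod_{\varphi\ne\mathbf1}s_{\boldsymbol\lambda(\varphi)'}(Z_\varphi),\qquad\text{where}\quad\theta(p_r)=1-\frac{|A|}{q^r-1}.\tag{6}$$
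The connection set is closed under conjugation and inversion. So $\eta_{\boldsymbol\lambda}$ is (6) multiplied by $|GL_n(q)|/\chi^{\boldsymbol\lambda}(1)$.

Apply Theorem 1 with $\alpha=1$, $\gamma=0$, $x=0$, and $y$ consisting of $|A|$ copies of $Y_{\mathbf1}$. Here $s=|A|/(q-1)\le1$. Thus $\theta(s_\nu)$ is nonzero with sign $(-1)^{|\nu|-\nu_1}$, except that $\theta(s_{(1)})=0$ when $A=\mathbb F_q^\times$.

For the other factors, put $e=e(\varphi)$ and let $Y$ consist of $|A|/e$ copies of $Y_\varphi$. Then $Z_\varphi=\{\zeta y:\zeta^e=1,\ y\in Y\}$. Littlewood's factorization theorem [Li] says that $s_\nu(Z_\varphi)=0$ if $\nu$ has nonempty $e$-core, and that otherwise
$$s_\nu(Z_\varphi)=\varepsilon_e(\nu)\prod_{i=0}^{e-1}s_{\nu^{(i)}}(y^e:y\in Y),$$
where $(\nu^{(i)})$ is the $e$-quotient of $\nu$. The Schur factors are positive, since $Y$ is an infinite sequence of positive numbers. Substituting these signs into (6) proves the theorem. ∎

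## 4. Proof of Theorem 3

### 4.1 A moment formula

Let $X_1,X_2,\dots$ be gamma random variables with scale $\alpha$ and mean $1$. Let $Z,Z'$ be exponential with mean $\alpha$. Take all of them independent, and put $S_h=X_1+\dots+X_h$.

For a finite sequence $c$ of positive integers, define
$$F(c)=\mathbb E\prod_j(S_{c_j}-1),\qquad A_m(c)=\mathbb E\Big[X_m\prod_j(S_{c_j}-1)\Big].$$
Both are symmetric in the entries of $c$. We write $c\setminus j$ for $c$ with its $j$th entry deleted, and $c+\mathbf e_j$ for $c$ with that entry increased by one.

Lindzey's main theorem [L] states that
$$(-1)^{n-\lambda_1}\eta^\alpha_\lambda=\sum\alpha^{\lambda_1-\operatorname{cyc}(\sigma)}.$$
The sum runs over permutations $\sigma\in S_{\lambda_1}$ together with colourings. Each $j$ receives a colour in $\{1,\dots,\lambda'_j\}$, cycles are monochromatic, and no fixed point has colour $1$.

We have $\mathbb EX_1^l=\prod_{i<l}(1+i\alpha)$, which is the sum of $\alpha^{l-\operatorname{cyc}(\sigma)}$ over all permutations of $l$ points. By inclusion–exclusion, $\mathbb E(X_1-1)^l$ is the same sum over derangements. Expanding $\prod_j\big((X_1-1)+X_2+\dots+X_{\lambda'_j}\big)$ therefore gives
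$$|\eta^\alpha_\lambda|=F(\lambda').$$
This extends the classical formula $D_n=\int_0^\infty(x-1)^ne^{-x}\,dx$.

Let $\phi$ be a polynomial, and let $Y$ be a gamma variable of scale $\alpha$ independent of $Z$. We use the standard identities
$$\mathbb E[Y\phi(Y)]=\mathbb EY\cdot\mathbb E\phi(Y+Z),\qquad\mathbb E\phi(Z)=\phi(0)+\alpha\,\mathbb E\phi'(Z).\tag{7}$$
They give
$$A_m(c)=\mathbb E\prod_j\big(S_{c_j}-1+\mathbf 1_{c_j\ge m}Z\big)=F(c)+\alpha\sum_{j:\,c_j\ge m}A_m(c\setminus j).\tag{8}$$
Directly from the definitions,
$$F(c,h)=\sum_{m=1}^hA_m(c)-F(c),\qquad F(c,h+1)-F(c,h)=A_{h+1}(c).\tag{9}$$
Start from $F(\emptyset)=A_m(\emptyset)=1$. Induction on the length of $c$ in (8) and (9) shows that
$$A_1(c)\ge A_2(c)\ge\dots\ge F(c)\ge0,\qquad A_1(c)>0,$$
and that $F$ and every $A_m$ are nondecreasing in each entry.

In particular $A_{h+1}(R,g)\le A_{g+1}(R,h)$ for any sequence $R$ and $h\ge g\ge1$. By (9),
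$$F(R,h+1,g)\le F(R,h,g+1)\qquad(h\ge g\ge1).\tag{10}$$
This recovers the known case $k=0$.

In the next two lemmas, $c$ has length $a\ge1$ and $B_j=A_1(c\setminus j)>0$. By (8) and (9),
$$F(c,1)=\alpha\sum_jB_j,\qquad F(c+\mathbf e_i)\le F(c)+B_i.\tag{11}$$

### 4.2 Moving two cells

**Lemma 5.** Put $T=F(c)+2\alpha\sum_jB_j$.

(a) $F(c,2)\le T\le F(c,1,1)$. Moreover, $F(c,2)=T$ if all $c_j\ge2$.

(b) $F(c+\mathbf e_i+\mathbf e_j)\le T$ for all $i,j$. The inequality is strict unless $a=\alpha=1$.

*Proof.* (a) By (8), $T=2A_1(c)-F(c)$. By (9), $F(c,2)=A_1(c)+A_2(c)-F(c)$. Now $A_2(c)\le A_1(c)$, with equality if all $c_j\ge2$.

Also, (8) gives $A_1(c\setminus j,1)\ge\alpha B_j$. Hence by (11),
$$F(c,1,1)=\alpha\Big(A_1(c)+\sum_jA_1(c\setminus j,1)\Big)\ge\alpha T\ge T.$$

(b) We first show that $A_1(R,h+1)\le2A_1(R,h)$, by induction on the length of $R$:
$$\begin{aligned}A_1(R,h+1)&=F(R,h+1)+\alpha A_1(R)+\alpha\sum_lA_1(R\setminus l,h+1)\\&\le F(R,h)+(1+\alpha)A_1(R)+2\alpha\sum_lA_1(R\setminus l,h)\\&\le2A_1(R,h).\end{aligned}$$
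For $i\ne j$, this and (11) give
$$F(c+\mathbf e_i+\mathbf e_j)\le F(c)+B_i+2B_j<T.$$
For $i=j$, (11) gives $F(c+2\mathbf e_i)\le F(c)+2B_i\le T$. The last inequality is strict unless $a=\alpha=1$. ∎

### 4.3 Moving one cell

**Lemma 6.** Suppose $c$ has sum $n-1$, where $n\le\alpha(a^2-a+1)$. If $c_i=h$ is a smallest entry, then $F(c+\mathbf e_i)\le F(c,1)$.

*Proof.* By (11) it suffices to show that
$$(\alpha-1)B_i+\alpha\sum_{j\ne i}B_j\ge F(c).\tag{12}$$
By (9), $B_i\ge F(c)/h$. So (12) holds if $x:=h+1-\alpha\le0$. This covers $a=1$. Assume from now on that $x>0$ and $b:=a-1\ge1$.

Fix $j\ne i$, and let $R$ be $c$ with entries $i$ and $j$ deleted. Put
$$\Psi=\prod_{r\in R}(S_r+Z-1),\qquad M=\mathbb E\prod_{r\in R}(S_r+Z+Z'-1).$$
All entries of $R$ are at least $h$. So (7) gives $\mathbb E[S_h\Psi]=hM$ and $\mathbb E[Z\Psi]=\alpha M$. Also $\mathbb E\Psi=A_1(R)\ge0$. By (8),
$$B_j=\mathbb E[(S_h+Z-1)\Psi]=(h+\alpha)M-\mathbb E\Psi,$$
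$$A_{h+1}(R,h)\le\mathbb E[(S_h-1)\Psi]=hM-\mathbb E\Psi .$$
To see the inequality, expand both products in powers of $Z$. Each term is a moment of $Z$ times a value of $F$, so it is nonnegative, and every term on the left also occurs on the right.

It follows that $A_{h+1}(R,h)\le\frac h{h+\alpha}B_j$. By (9),
$$F(c)\le\sum_{m=1}^{c_j}A_m(R,h)\le\Big(h+(c_j-h)\frac h{h+\alpha}\Big)B_j=\frac{h(c_j+\alpha)}{h+\alpha}B_j .$$

Put $W=\sum_{j\ne i}(c_j+\alpha)=n-1-h+\alpha b$. The hypothesis on $n$ gives $W\le\alpha b^2+2\alpha b-x$. Since $h\ge x$,
$$\alpha(h+\alpha)b^2-xW\ge(\alpha b-x)^2\ge0 .$$
By Cauchy–Schwarz, $\sum_{j\ne i}(c_j+\alpha)^{-1}\ge b^2/W$. The left side of (12) is therefore at least
$$\frac{F(c)}h\Big(\alpha-1+\frac{\alpha(h+\alpha)b^2}W\Big)\ge\frac{F(c)}h(\alpha-1+x)=F(c).\qquad∎$$

### 4.4 Parts 1 and 2

Write $\lambda'=(c,w)$, where $c$ consists of the first $a$ column lengths and $w$ has sum $k$. Let $c^{(0)}=c$. Obtain $c^{(m+1)}$ from $c^{(m)}$ by adding $1$ to its first smallest entry.

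We claim that $c^{(k)}\trianglelefteq\mu'$. The partial sums of $c$ are bounded by those of $\mu'$, and we show that each step preserves this.

Suppose it holds for $z=c^{(m)}$ with $m<k$, and that position $p$ is to be increased. Suppose the $l$th partial sums of $z$ and $\mu'$ were equal for some $l\ge p$. Then $z_l\ge\mu'_l$, so $z_j=z_l\ge\mu'_j$ for $l\le j\le a$. This gives $|z|\ge n$, a contradiction. The claim follows.

Both $c^{(k)}$ and $\mu'$ have $a$ parts. Repeated use of (10) gives
$$F(\mu')\le F(c^{(k)}).$$
It remains to prove $F(c^{(k)})\le F(c,w)$. For $k=0$ this is trivial. For $k=1$ it is Lemma 6, which proves part 2.

For $k\ge2$ we induct on $k$, over all pairs $(c,w)$ with $\max w\le\min c$. If $k=2$, then $w=(2)$ or $w=(1,1)$, and Lemma 5 gives the inequality with the stated strictness. Let $k\ge3$.

* If $w$ has an entry at least $2$, decrease that entry by one to get $\tilde w$. By (10), $F(c,w)\ge F(c^{(1)},\tilde w)$.
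* If $w=(1^k)$, then Lemma 5(a) and (10) give $F(c,1^k)\ge F(c,1^{k-2},2)\ge F(c^{(1)},1^{k-1})$.

In both cases the induction hypothesis completes the proof of part 1.

### 4.5 Part 3

Let $\beta=A_1(r^{m-1})>0$. By (8), $A_l(r^{m-1})$ equals $\beta$ for $l\le r$ and equals $F(r^{m-1})$ for $l>r$. So (9) and (11) give
$$F(r^{m-1},r+1)=r\beta>\alpha m\beta=F(r^m,1)\qquad\text{whenever }r>\alpha m.\tag{13}$$
For $\alpha=2$ this comparison appears in [ZD].

For $a=1$, take $m=1$ and $r=n-1$. For $a\ge2$, put $r=\lfloor\alpha a\rfloor+1$ and $u=n-ar-1\ge0$. Let $\mu$ and $\lambda$ have the multisets of column lengths
$$(r+u,\ r^{a-2},\ r+1)\qquad\text{and}\qquad(r+u,\ r^{a-1},\ 1),$$
respectively. Then $\mu\trianglelefteq\lambda$, $\mu_1=a$ and $k=1$.

For $u=0$, (13) with $m=a$ gives $F(\mu')>F(\lambda')$. By (8) and (9), increasing $u$ by one adds at least $F(r^{a-2},r+1)$ to $F(\mu')$, and exactly $F(r^{a-1},1)$ to $F(\lambda')$. By (13) with $m=a-1$, the strict inequality persists. ∎

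## 5. Proof of Theorem 4

Write $f(\lambda)=|\eta_\lambda|$. We use $D_m=mD_{m-1}+(-1)^m$ and the recurrence of Ku and Wong [KWo]:
$$f(\lambda_1,\dots,\lambda_r)=\lambda_r\,f(\lambda_1-1,\dots,\lambda_r-1)+f(\lambda_1,\dots,\lambda_{r-1})\qquad(r\ge2).\tag{14}$$
By [KWa, Lemmas 2.2 and 2.4], $f(m,1^{n-m})$ increases with $m\ge2$, and
$$H:=f(a+1,1^{n-a-1})=nD_a-(-1)^a .$$
Together with the case $k=0$ of Theorem 3, this shows that $H$ is the minimum of $f(\lambda)$ over $\lambda_1>a$. Statement 2 therefore says that $f(\mu)\le H$ whenever $\mu_1\le a$.

For $n\ge2a$, statement 3 is equivalent to
$$n(3a+2-n)\ge a^2+4a+6.\tag{15}$$
This holds at $n=2a$ and fails at $n=3a-1$. So $2a\le N(a)<3a-1$.

**Case $n<2a$.** All three statements hold, by the Ku–Wales hook bound.

**Case $2a\le n\le3a-1$.** Put $b=n-2a$ and $d=a-b+2=3a+2-n$. The partition $(a,a,b)$ dominates every $\mu\vdash n$ with $\mu_1\le a$, and the corresponding $k$ is never $1$. By Theorem 3, statements 1 and 2 are both equivalent to $f(a,a,b)\le H$.

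From (14), $f(a,a)=D_{a+1}+D_a$. We claim that
$$\begin{aligned}f(a,a,b)&=\frac{D_{a+2}}d+\frac{D_{a+1}}{d-1}+\frac{(-1)^dD_b}{d(d-1)}\\&=\frac{(a+2)D_{a+1}}d+\frac{(a+1)D_a}{d-1}+\frac{(-1)^d\,bD_{b-1}}{d(d-1)},\end{aligned}$$
where $bD_{b-1}=0$ for $b=0$. The two expressions agree by the recurrence for $D_m$, and the second is correct for $b=0$. Substituting the first expression for $f(a-1,a-1,b-1)$ into (14) gives the second for $f(a,a,b)$. This proves the claim by induction on $b$.

For $a=3,4$ the values below agree with (15).

| $(a,n)$ | $(3,6)$ | $(3,7)$ | $(3,8)$ | $(4,8)$ | $(4,9)$ | $(4,10)$ | $(4,11)$ |
|---|---|---|---|---|---|---|---|
| $f(a,a,b)$ | 11 | 14 | 19 | 53 | 64 | 81 | 110 |
| $H$ | 13 | 15 | 17 | 71 | 80 | 89 | 98 |

Now let $a\ge5$. The second expression gives
$$d(d-1)\big(f(a,a,b)-H\big)=KD_a+E,$$
where
$$K=(d-1)(a^2+4a+3-nd)+a+1,\qquad E=(-1)^d\,bD_{b-1}-(-1)^a\,b(d-1).$$
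Since $b\le a-1$ and $b+(d-1)=a+1$,
$$|E|\le D_{a-1}+1+\tfrac14(a+1)^2<D_a .$$
The last step uses $D_a-D_{a-1}\ge(a-2)D_{a-1}\ge(a-2)(a+1)$. Hence $f(a,a,b)-H$ has the sign of the integer $K$ whenever $K\ne0$.

Note that $nd=d(3a+2-d)$ is increasing in $d$ for $d\le a+2$.

* Suppose (15) holds. If $d\le(a+4)/3$, then $nd\le(a+4)(8a+2)/9<a^2+4a+6$, a contradiction. So $d>(a+4)/3$, and $K\le a+1-3(d-1)<0$.
* Suppose (15) fails. If $d\ge(a+3)/2$, then $nd\ge(a+3)(5a+1)/4\ge a^2+4a+7$, a contradiction. So $d<(a+3)/2$, and $K\ge a+1-2(d-1)>0$.

Thus $f(a,a,b)\le H$ exactly when (15) holds.

**Case $n\ge3a$.** Statement 1 fails at size $3a-1$, for the partition $(a,a,a-1)$. Append rows of length one to it. By (14), each new row increases $f$ by at least $f(a-1,a-1)\ge D_a$, while $H$ increases by exactly $D_a$. So statement 1 continues to fail, and therefore so does statement 2. Statement 3 fails because $N(a)<3a-1$. ∎
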